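\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\lin}[1]{\langle #1 \rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pn}{\PP^n}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sI}{\mathscr{I}}
\DeclareMathOperator{\Sym}{Sym}

\title[Conics on Fano hypersurfaces]
{A short proof of Furukawa's theorem on \\ conics on Fano hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  K.~Furukawa proved that, on a smooth complex Fano hypersurface $X$ of
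  degree at most $6$, a component of the space of conics has the expected
  dimension unless the planes of its conics lie in $X$.

  We give a short proof of this theorem, based on the normal bundle of a
  general conic in a resolution of the locus swept out by the component.
  We also show by an example that the statement fails in degree $7$.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth hypersurface $X \subset \Pn$ of degree $d$ over $\CC$, we write
$R_e(X)$ for the open part of the Hilbert scheme of $X$ which parametrizes
smooth rational curves of degree $e$. Each irreducible component of $R_e(X)$
has dimension at least
\[
  (n+1-d)e+n-4,
\]
the \emph{expected dimension}. For $e=2$ this number is $3n-2d-2$, and the
bound holds because $R_2(X)$ is locally defined by $2d+1$ equations in the
$(3n-1)$-dimensional variety of smooth conics in $\Pn$. One asks when equality
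holds for a Fano hypersurface, that is, for $d \leq n$.

For a \emph{general} $X$, equality is known for all $e$ when $d \leq n-2$
(\cite{HRS}, \cite{RY}). For an \emph{arbitrary smooth} $X$, it was obtained by
T.~D.~Browning and P.~Vishe \cite{BV} when $n$ exceeds a bound exponential in
$d$, and by R.~Beheshti and E.~Riedl \cite{BR} when $d \leq (e+n)/(e+1)$. For
conics, the latter condition reads $n \geq 3d-2$.

For $e=1$, equality on every smooth Fano hypersurface is the Debarre--de~Jong
conjecture. Beheshti (\cite{Be1}, \cite{Be2}) settled it for $d \leq 8$, and a
recent preprint of C.~Yu \cite{Yu} gives a proof in all degrees.

For $e=2$, K.~Furukawa \cite[Theorem~1.1]{Fu} obtained the theorem below, in
which $\lin{C}$ denotes the plane of a conic $C$. Our purpose is to give a
simpler proof of it.

\begin{thm}\label{thm:main}
  Let $X \subset \Pn$ be a smooth complex hypersurface whose degree satisfies
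  $d \leq \min\{n,6\}$. If an irreducible component $R$ of $R_2(X)$ has the
  property that
  \begin{equation}\label{eq:plane}
    \text{the plane $\lin{C}$ of a general $C \in R$ does not lie in $X$,}
  \end{equation}
  then $\dim R = 3n-2d-2$.
\end{thm}

Examples in \cite{Fu} show that \eqref{eq:plane} cannot be dropped, and that
the statement is false in degree $10$. It is in fact already false in degree
$7$ (Example~\ref{ex:seven}).

Suppose that $\dim R$ is too large, and let $Y \subset X$ be the locus of the
conics of $R$. From \cite{Fu} we keep the reduction to $(d,\dim Y) = (6,n-3)$,
and the idea of playing the bound $\deg Y \leq 4$ against a Lefschetz theorem.
Most of \cite{Fu} lies between these two steps: it studies the span of $Y$ by
Gauss maps, constructs quadrics in $Y$ from special points of conics, reduces
to $n=6$ by induction, applies the classification of surfaces with a
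two-dimensional family of conics, and examines how the quadrics meet. We
replace all of this by one computation of a normal bundle and one count of
sections. Besides resolution of singularities and generic smoothness, we use
the following two standard theorems.
\begin{itemize}
\item (Kawamata--Viehweg \cite[Theorem~4.3.1]{La}.) If $A$ is a nef and big
  line bundle on a smooth complex projective variety $Z$, then
  $H^i(Z,\omega_Z \otimes A) = 0$ for $i>0$.
\item (Lefschetz \cite[Theorem~3.1.17]{La}.) The restriction
  $H^i(\Pn,\ZZ) \to H^i(X,\ZZ)$ is bijective for $i < n-1$.
\end{itemize}

In \S\ref{sec:res} we lift the conics to a resolution of $Y$, and treat the
case $\dim Y \geq n-2$ (Proposition~\ref{prop:divisor}). For this case
\cite{Fu} quotes a theorem of Beheshti; here it is proved in full. In
\S\ref{sec:deg} we bound $\dim R$ and $\deg Y$ by means of the normal bundle of
a lifted conic (Proposition~\ref{prop:key}), and Theorem~\ref{thm:main} follows.

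\section{Conics on a resolution of their locus}\label{sec:res}

Throughout, $X \subset \Pn$ is a smooth hypersurface of degree $d \leq n$, and
$R$ is an irreducible component of $R_2(X)$ with its reduced structure. Let
$\sU \subset R \times X$ be the universal conic, and let $Y$ be the closure of
its image in $X$. Both are irreducible. We put
\[
  r := \dim R, \qquad m := \dim Y.
\]
Neither $r$ nor $Y$ changes if $R$ is replaced by a dense open subset. So we
may assume that $R$ is smooth, and then so is $\sU$.

Choose a resolution $Z \to Y$, with $Z$ projective, which is an isomorphism
over the smooth locus of $Y$. Let $f \colon Z \to X$ be the induced morphism.
The indeterminacy locus of the rational map $\sU \dashrightarrow Z$ has
codimension at least $2$ in $\sU$, so it does not dominate $R$. After shrinking
$R$ again, we have a dominant morphism
\[
  g \colon \sU \to Z
\]
such that $f \circ g$ is the projection to $X$. Since $f \circ g$ embeds each
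fiber of $\sU \to R$, so does $g$. In this way we regard each $C \in R$ as a
smooth rational curve in $\sU$, in $Z$, and in $X$.

Fix a general $C \in R$. Let $T$ be the tangent space to $R$ at $C$, and let
$N := N_{C/Z}$, a vector bundle of rank $m-1$. The differentials of $g$ and $f$
give maps of normal bundles
\begin{equation}\label{eq:normal}
  T \otimes \sO_C = N_{C/\sU} \xrightarrow{\ \alpha\ } N
  \xrightarrow{\ \beta\ } N_{C/\Pn}.
\end{equation}
We will use twice that a generically surjective map of vector bundles on $C$ is
surjective on $H^1$. This holds because its cokernel has no $H^1$ and its
kernel has no $H^2$.

\begin{lem}\label{lem:free}
  We have $r \leq -K_Z \cdot C + m - 3$.
\end{lem}
\begin{proof}
  On global sections, $\beta \circ \alpha$ is the inclusion of $T$ in the
  tangent space $H^0(N_{C/\Pn})$ to the Hilbert scheme of $\Pn$. Hence
  $r \leq h^0(N)$. By generic smoothness, $dg$ is surjective on a dense open
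  subset of $\sU$, and this subset meets the general fiber $C$. Thus $\alpha$
  is generically surjective, and $H^1(\sO_C)=0$ gives $H^1(N) = 0$. By
  Riemann--Roch,
  \[
    h^0(N) = \deg N + (m-1) = (-K_Z \cdot C - 2) + (m-1). \qedhere
  \]
\end{proof}

The next proposition is a special case of Beheshti's
\cite[Theorem~3.2(b)]{Be2}. We claim no originality for the method either: as
we recall it, her proof also uses a vanishing theorem on a resolution of $Y$.

\begin{prop}\label{prop:divisor}
  If $m \geq n-2$, then $r \leq 3n-2d-2$.
\end{prop}
\begin{proof}
  Put $L := \omega_Z \otimes f^*\omega_X^{-1}$. Since
  $\omega_X^{-1} = \sO_X(n+1-d)$, Lemma~\ref{lem:free} becomes
  \[
    r \leq (3n-2d-2) - (n-1-m) - \deg L|_C.
  \]
  If $m = n-1$, then $Z = X$ and $L$ is trivial, so we are done. Let $m = n-2$.
  We need $\deg L|_C \geq -1$, or equivalently $H^1(C, L|_C) = 0$.

  The pairing $f^*T_X \otimes \bigwedge^{n-2} T_Z \to f^*\bigwedge^{n-1} T_X$
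  given by $v \otimes \xi \mapsto v \wedge df(\xi)$ defines a map
  $f^*T_X \to L$ on $Z$. This map is surjective wherever $df$ is injective, in
  particular at a general point of $C$. Together with pullback by $f$ and
  restriction to $C$, it yields a commutative diagram
  \[
    \begin{CD}
      H^1(X, T_X) @>>> H^1(Z, L) \\
      @VVV @VVV \\
      H^1(C, T_X|_C) @>>> H^1(C, L|_C)
    \end{CD}
  \]
  whose bottom arrow is surjective.

  The left arrow is also surjective. Indeed, consider the sequence
  \[
    0 \to T_X \to T_{\Pn}|_X \to \sO_X(d) \to 0.
  \]
  As $T_{\Pn}$ is globally generated, $H^1(C, T_{\Pn}|_C) = 0$. So every class
  in $H^1(C, T_X|_C)$ is the coboundary of a section of $\sO_X(d)|_C$. This
  section extends to $X$, because a smooth conic is projectively normal. The
  coboundary of the extension restricts to the given class.

  Finally, $f^*\omega_X^{-1}$ is nef and big, since $d \leq n$ and $f$ is
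  birational onto its image. Hence $H^1(Z,L) = 0$ by the Kawamata--Viehweg
  theorem, and the diagram gives $H^1(C, L|_C) = 0$.
\end{proof}

\section{Normal bundle of a conic: a bound for the degree of the locus}
\label{sec:deg}

We keep the setting of \S\ref{sec:res}, and write $\sO_{\PP^1}(a)$ for the line
bundle of degree $a$ on $C$. Thus $\sO_{\Pn}(1)|_C = \sO_{\PP^1}(2)$. The
condition~\eqref{eq:plane} enters only through the following proposition.

\begin{prop}\label{prop:key}
  Suppose that $R$ satisfies \eqref{eq:plane}.
  \begin{enumerate}
  \item[(a)] We have $r \leq 3m-3$.
  \item[(b)] If $r \geq 3m-4$, then $\deg Y \leq 4$.
  \end{enumerate}
\end{prop}

Part (a) appears, with a different argument, in the proof of
\cite[Lemma~2.3]{Fu}; a tangent space estimate similar to ours is used for
lines in \cite[\S2]{Yu}. For (b) we need a lemma, which is proved by counting
sections according to their order of vanishing along $C$. This is a classical
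device for subvarieties with ample normal bundle; see \cite{Ha}, and \cite{Ot}
for the case of curves.

\begin{lem}\label{lem:degree}
  If $N \simeq \bigoplus_{i=1}^{m-1} \sO_{\PP^1}(a_i)$ with all $a_i > 0$, then
  \[
    \deg Y \leq \frac{2^m}{a_1 \cdots a_{m-1}}.
  \]
\end{lem}
\begin{proof}
  Let $\sI$ be the ideal sheaf of $C$ in $Z$, and let $k>0$. We filter
  $H^0(Z, f^*\sO_X(k))$ by the subspaces $H^0(Z, \sI^j \otimes f^*\sO_X(k))$,
  $j \geq 0$. Their intersection is zero, since $Z$ is integral. As
  $\sI^j/\sI^{j+1} = \Sym^j N^\vee$, the $j$-th graded piece embeds in the
  space of sections of
  \[
    \Sym^j N^\vee \otimes \sO_{\PP^1}(2k)
    = \bigoplus_{j_1 + \dots + j_{m-1} = j}
    \sO_{\PP^1}(2k - a_1j_1 - \dots - a_{m-1}j_{m-1}).
  \]
  Summing over $j$, we find that $h^0(Z, f^*\sO_X(k))$ is at most the number of
  points $(j_0, \dots, j_{m-1}) \in \ZZ_{\geq 0}^m$ with
  \[
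    j_0 + a_1j_1 + \dots + a_{m-1}j_{m-1} \leq 2k.
  \]
  Up to $O(k^{m-1})$, this number is the volume of the corresponding simplex.
  Hence
  \[
    h^0(Y, \sO_Y(k)) \leq h^0(Z, f^*\sO_X(k))
    \leq \frac{(2k)^m}{m!\, a_1 \cdots a_{m-1}} + O(k^{m-1}).
  \]
  The left side equals $(\deg Y)\,k^m/m! + O(k^{m-1})$, and we conclude by
  letting $k \to \infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
  (a) A plane which does not lie in $X$ contains only finitely many conics of
  $X$. So by \eqref{eq:plane}, the morphism $\sigma \colon R \to \Gr(2,\Pn)$
  sending a conic to its plane is generically finite onto its image. Put
  $P := \lin{C}$. Since $C$ is general and the characteristic is zero, the
  differential
  \[
    d\sigma \colon T \to H^0(P, N_{P/\Pn}) = H^0(P, \sO_P(1))^{\oplus (n-2)}
  \]
  is injective.

  Let $N'$ be the image sheaf of the composite map
  \[
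    N \xrightarrow{\ \beta\ } N_{C/\Pn} \longrightarrow
    N_{P/\Pn}|_C \simeq \sO_{\PP^1}(2)^{\oplus (n-2)}.
  \]
  Then $N' \simeq \bigoplus_{i=1}^{s} \sO_{\PP^1}(a_i)$ with $s \leq m-1$ and
  all $a_i \leq 2$. The family $\sU$ is contained in the family of planes over
  $R$ given by $\sigma$. Therefore the map
  \[
    T \to H^0(N') \subset H^0(N_{P/\Pn}|_C)
  \]
  obtained from \eqref{eq:normal} is $d\sigma$ followed by restriction from $P$
  to $C$. It is injective, because no nonzero linear form on $P$ vanishes on
  $C$. Thus
  \begin{equation}\label{eq:chain}
    r \leq h^0(N') \leq 3s \leq 3m-3.
  \end{equation}

  (b) If $r \geq 3m-4$, then \eqref{eq:chain} forces $s = m-1$ and
  $h^0(N') \geq 3s-1$. By the equality, the surjection $N \to N'$ is an
  isomorphism. By the inequality, every $a_i$ equals $2$, with at most one
  exception, which then equals $1$. So all $a_i$ are positive and
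  $a_1 \cdots a_{m-1} \geq 2^{m-2}$. Lemma~\ref{lem:degree} gives
  $\deg Y \leq 4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We know that $r \geq 3n-2d-2$. Suppose that the inequality is strict. Then
  $m \leq n-3$ by Proposition~\ref{prop:divisor}, and
  Proposition~\ref{prop:key}(a) gives
  \[
    3n-13 \leq 3n-2d-1 \leq r \leq 3m-3 \leq 3n-12.
  \]
  The two ends differ by $1$. Hence $d = 6$, $m = n-3$, and $r \geq 3m-4$. By
  Proposition~\ref{prop:key}(b), we have $\deg Y \leq 4$.

  On the other hand, $n \geq d = 6$, so the Lefschetz theorem gives
  $H^4(X,\ZZ) = \ZZ h^2$, where $h$ is the hyperplane class. Since $Y$ has
  codimension $2$ in $X$, its class is $bh^2$ for an integer $b$. Then
  $\deg Y = b\,h^{n-1} = 6b$, which contradicts $1 \leq \deg Y \leq 4$.
\end{proof}

\begin{ex}\label{ex:seven}
  The number $6$ in Theorem~\ref{thm:main} cannot be replaced by $7$. Let
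  $M = (x_5=x_6=x_7=0) \subset \PP^7$, and let $Q \subset M$ be a smooth quadric
  $3$-fold with equation $q(x_0,\dots,x_4)$. Define $X \subset \PP^7$ by
  \[
    F := qG + x_5G_5 + x_6G_6 + x_7G_7,
  \]
  where $G$ is a general quintic and the $G_i$ are general sextics. By
  Bertini's theorem, $X$ is smooth outside $Q$. Along $Q$ we have
  $dF = G\,dq + \sum G_i\,dx_i$. This is nowhere zero, because
  $dq, dx_5, dx_6, dx_7$ are independent along $Q$ and four general forms have
  no common zero on a $3$-fold. So $X$ is a smooth Fano hypersurface of
  degree~$7$.

  The smooth plane sections of $Q$ form an irreducible family of conics of
  dimension $\dim \Gr(2,M) = 6$. Since $M \not\subset X$, a general plane of $M$
  does not lie in $X$. Thus a component of $R_2(X)$ containing this family
  satisfies \eqref{eq:plane} and has dimension at least $6$, whereas
  $3n-2d-2 = 5$.
\end{ex}

\end{document}
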